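\documentclass{article}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand\CC{\mathbf{C}}
\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\deR}{deR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{\textbf{A short proof that the hexagon diagram characterizes differential K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
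Using two families of compact homogeneous spaces, we give a short proof of Hu's theorem \cite{Hu22} that the character diagram of Simons and Sullivan determines differential K-theory up to a unique natural equivalence. The Baer difference of two candidate functors is homotopy invariant, and Grassmannians split it. This gives the equivalence. The manifolds $U(nk)/U(k)$ then show that the equivalence respects $\RR/\ZZ$-K-theory. Hu's rigidity results follow as well.
\end{abstract}

\section{Introduction}
The aim of this note is to simplify the proof of the axiomatic characterization of even differential K-theory. Simons and Sullivan, having characterized ordinary differential cohomology by a hexagon \cite{SS08}, placed differential K-theory $\hat K$ at the center of the following commutative \textbf{character diagram}, and asked in \cite{SS10} whether it determines $\hat K$.
\[
\begin{tikzcd}[column sep=small]
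0\ar[dr] & & & & 0\\
& K^{-1}_{\RR/\ZZ}\ar[rr,"\beta"]\ar[dr,"j"] & & K\ar[ur]\ar[dr,"c"] &\\
H^{od}(\RR)\ar[ur,"r"]\ar[dr,"\deR"'] & & \hat K\ar[ur,"\delta"]\ar[dr,"ch"] & & H^{ev}(\RR)\\
& \Omega^{od}/\Omega_U\ar[ur,"i"]\ar[rr,"d"] & & \Omega_{BU}\ar[ur,"\deR"']\ar[dr] &\\
0\ar[ur] & & & & 0
\end{tikzcd}
\]
The upper boundary is the Bockstein exact sequence of complex K-theory, in which $r$ is reduction mod $\ZZ$ and $c$ is the Chern character. Write $L_U$ for the image of the odd Chern character $K^{-1}\to H^{od}(\RR)$. Then $\Omega_U$ and $\Omega_{BU}$ consist of the closed odd and even forms whose classes lie in $L_U$ and in $\im c$ respectively, and the maps $\deR$ are given by de Rham's theorem.

Hu answered the question as follows.

\begin{theorem}[Uniqueness, {\cite[Theorem 1.1]{Hu22}}]\label{main}
Let $(\hat K',i',j',\delta',ch')$ and $(\hat K,i,j,\delta,ch)$ be differential K-functors. There is exactly one natural transformation $\Phi:\hat K'\to\hat K$ satisfying
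\begin{equation}\label{three}
\Phi\circ i'=i,\qquad \delta\circ\Phi=\delta',\qquad ch\circ\Phi=ch'
\end{equation}
and $\Phi\circ j'=j$. It is a natural equivalence.
\end{theorem}

All our functors are contravariant, from compact manifolds with corners and smooth maps to abelian groups; in particular natural transformations are additive. A \textbf{differential K-functor} is a functor $\hat K$ together with natural transformations $i,j,\delta,ch$ for which the character diagram commutes and both diagonals are exact.

Before Hu's work, Bunke and Schick \cite{BS10}, developing ideas of Wiethaup, proved uniqueness under axioms that do not mention $j$. Mata \cite{MI21} treated the question as an extension problem. He solved it one manifold at a time, without naturality, and restated the full question in terms of Ext groups of functors.

The only earlier proof of Theorem \ref{main} that we know is Hu's, which builds on the method of \cite{BS10}. It topologizes the whole diagram, and approximates $BU$ and the classifying spaces of mod $n$ K-theory by towers of compact manifolds, obtained from handle attachments and Serre's finiteness theorem. Compatible universal classes are then found by a Mittag-Leffler argument. The map $\Phi$ is shown to be well defined by a Chern--Simons homotopy formula, and additive by Brown--Adams representability.

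The proof below uses none of these steps, and no result of \cite{BS10,Hu22,MI21}. It rests on two observations about the functor $T=H^{od}(\RR)/L_U$.
\begin{enumerate}[(1)]
\item Although $\hat K'$ and $\hat K$ are not homotopy invariant, their Baer difference is, because it is an extension of $K$ by $T$. A splitting of this extension gives $\Phi$. Since $T$ vanishes on Grassmannians and their products, there is exactly one splitting.
\item The defect $\Phi\circ j'-j$ depends only on the underlying torsion class in $K$. Every torsion class is pulled back from a torsion class on $U(nk)/U(k)$, with $k$ as large as we like, and this manifold has no real cohomology in degrees $1,\dots,2k$.
\end{enumerate}
Beyond the basics of vector bundles and the Chern character, we need only the cohomology of Grassmannians and of unitary groups, and the Leray--Hirsch theorem.

Several of the ingredients have a history. Lifting a universal class uniquely because odd cohomology vanishes is the method of Cheeger and Simons \cite{CS85}, and the same vanishing drives \cite{BS10,Hu22}. The Baer difference is classical, and our use of it is in the spirit of \cite{MI21}. Bundles with a trivialized multiple are a standard source of mod $n$ K-classes, see \cite{APS75}, and Ershov \cite{Er09} studies bundles of finite order by means of the homogeneous spaces $PU(nk)/PU(k)$. What we add is the way these ingredients are combined. We do not recover Hu's description of $\hat K$ as a topological group, which is of interest apart from Theorem \ref{main}.

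\subsection*{Organization}
Section \ref{sec2} draws the formal consequences of the diagram and defines the Baer difference. Section \ref{sec3} contains the two topological statements, neither of which involves differential K-theory. Theorem \ref{main} is proved in Section \ref{sec4}, and rigidity in Section \ref{sec5}.

\section{Algebra of the character diagram}\label{sec2}
Fix two differential K-functors as in Theorem \ref{main}.

\subsection{Reduction to connected manifolds}
The functors on the boundary of the diagram take finite disjoint unions to products. By the five lemma, so do $\hat K$ and $\hat K'$. Natural transformations among these functors can therefore be defined, and compared, one component at a time. From here on all manifolds are connected.

\subsection{The functors $T$ and $\Tor K$}
We use $\deR$ to identify $T=H^{od}(\RR)/L_U$ with the kernel of $d$ on $\Omega^{od}/\Omega_U$. Since $\ker\delta=\im i$ and $ch\circ i=d$, we have
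\begin{equation}\label{kernel}
\ker\delta\cap\ker ch=i(T).
\end{equation}
A compact manifold with corners has the homotopy type of a finite complex, so its Chern character is a rational isomorphism \cite{AH61}. Thus $\ker c$ is the torsion subgroup $\Tor K$, and the upper boundary gives an exact sequence
\begin{equation}\label{bockstein}
H^{od}(\RR)\xrightarrow{r}K^{-1}_{\RR/\ZZ}\xrightarrow{\beta}\Tor K\to 0.
\end{equation}

\subsection{The Baer difference}
Define a functor $D$ by
\[
D(M)=\frac{\{(a',a)\in\hat K'(M)\times\hat K(M)\ :\ \delta'a'=\delta a,\ \ ch'a'=ch\,a\}}{\{(i'\eta,i\eta)\ :\ \eta\in(\Omega^{od}/\Omega_U)(M)\}},
\]
and write $[a',a]$ for the class of a pair in the numerator.

\begin{lemma}\label{baer}
The maps $t\mapsto[0,it]$ and $\pi[a',a]=\delta'a'$ form an exact sequence of functors
\[
0\to T\to D\xrightarrow{\pi}K\to 0.
\]
\end{lemma}
\begin{proof}
If $(0,it)=(i'\eta,i\eta)$, then $\eta=0$ and $t=0$, since $i'$ and $i$ are injective. Clearly $\pi[0,it]=0$. Conversely, an element of $\ker\pi$ has the form $[i'\eta',i\eta]$ with $d\eta'=d\eta$, so it equals $[0,i(\eta-\eta')]$ with $\eta-\eta'\in T(M)$. Finally, given $x\in K(M)$, choose $a',a$ with $\delta'a'=x=\delta a$. The forms $ch'a'$ and $ch\,a$ both represent $c(x)$, so $ch'a'-ch\,a=d\eta$ for some $\eta$. Then $[a',a+i\eta]$ is defined and maps to $x$.
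\end{proof}

\section{Technical preparations}\label{sec3}
Vector bundles are smooth and complex, and $K(M)$ is their Grothendieck group.

\subsection{Splitting by Grassmannians}
Let $\gamma$ be the tautological bundle on the Grassmannian $\Gr_k(\CC^N)$. Every bundle $V$ of rank $k$ on a compact manifold $M$ admits a smooth map $e:V\to\CC^N$, for some $N$, that is linear and injective on each fiber. Its Gauss map $f:M\to\Gr_k(\CC^N)$, $p\mapsto e(V_p)$, satisfies $f^*\gamma\cong V$. The Schubert cells of a Grassmannian have even dimension \cite[Chapter 1, \S5]{GH78}, so $T$ vanishes on Grassmannians and on their products.

\begin{proposition}\label{split}
For every exact sequence of functors $0\to T\to D\xrightarrow{\pi}K\to0$, there is a unique natural transformation $s:K\to D$ with $\pi\circ s=\id$.
\end{proposition}
\begin{proof}
The projection $[0,1]\times M\to M$ induces isomorphisms on $T$ and $K$, hence an isomorphism on $D$. Both end inclusions induce its inverse. So smoothly homotopic maps induce the same map on $D$.

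On each Grassmannian $\pi$ is bijective; let $u=\pi^{-1}[\gamma]$. For a bundle $V$ with Gauss map $f$, naturality forces us to put
\[
s(V)=f^*u.
\]
This proves uniqueness. To see that $s(V)$ is well defined, let $e_0:V\to\CC^{N_0}$ and $e_1:V\to\CC^{N_1}$ be two choices. The inclusions of $\Gr_k(\CC^{N_0})$ and $\Gr_k(\CC^{N_1})$ into $\Gr_k(\CC^{N_0}\oplus\CC^{N_1})$ pull $\gamma$ back to $\gamma$, hence $u$ back to $u$. In the large Grassmannian, the fiberwise injections $((1-t)e_0,te_1)$ give a smooth homotopy between the two Gauss maps. So both choices give the same element.

It follows that $s(V)$ depends only on the isomorphism class of $V$, commutes with pull-back, and satisfies $\pi s(V)=[V]$. The identity $s(V\oplus V')=s(V)+s(V')$ holds over a product of two Grassmannians, where $\pi$ is injective. Every pair of bundles is pulled back from such a product, so the identity always holds. Hence $s$ extends to a natural homomorphism on $K$, and $\pi\circ s=\id$.
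\end{proof}

\subsection{Universal torsion classes}
For $n,k\ge1$ let $\Delta:U(k)\to U(nk)$ be the block diagonal embedding $h\mapsto h\oplus\dots\oplus h$, and consider the closed connected manifold
\[
W_{n,k}=U(nk)/\Delta(U(k)).
\]

\begin{lemma}\label{acyclic}
$H^q(W_{n,k};\RR)=0$ for $0<q\le 2k$.
\end{lemma}
\begin{proof}
We may use complex coefficients. The ring $H^*(U(m))$ is the exterior algebra on the classes of the forms $\tr\big((g^{-1}dg)^{2l-1}\big)$, $1\le l\le m$; see \cite{GHV}. The map $\Delta$ pulls each trace form on $U(nk)$ back to $n$ times the corresponding form on $U(k)$, so $\Delta^*$ is onto. The fibers of $U(nk)\to W_{n,k}$ are translates of $\Delta(U(k))$ in a connected group, so restriction to every fiber is onto. Under this hypothesis the Leray--Hirsch theorem \cite[Theorem 4D.1]{Ha02} gives an isomorphism of graded vector spaces
\[
H^*(U(nk))\cong H^*(W_{n,k})\otimes H^*(U(k)).
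\]
The Poincar\'e polynomial of $W_{n,k}$ is therefore $\prod_{l=k+1}^{nk}(1+t^{2l-1})$.
\end{proof}

\begin{lemma}\label{universal}
For every $x\in\Tor K(M)$ there are $n,k\ge 1$ with $2k\ge\dim M$, a smooth map $f:M\to W_{n,k}$, and a class $y\in\Tor K(W_{n,k})$ such that $x=f^*y$.
\end{lemma}
\begin{proof}
Choose $n\ge1$ with $nx=0$. Since $x$ has virtual rank zero, $x=[V]-k$ for a bundle $V$ of some rank $k$, and $V^{\oplus n}$ is stably trivial. After adding a large trivial bundle to $V$, we may assume that $V^{\oplus n}$ is trivial, $k\ge1$ and $2k\ge\dim M$. Give $V$ a Hermitian metric. By Gram--Schmidt there is a smooth unitary trivialization $\tau_p:V_p^{\oplus n}\to\CC^{nk}$, $p\in M$.

To a unitary frame $e:\CC^k\to V_p$ assign the matrix $\tau_p\circ e^{\oplus n}\in U(nk)$. Replacing $e$ by $eh$, with $h\in U(k)$, multiplies this matrix on the right by $\Delta(h)$. We thus have a map of principal $U(k)$-bundles from the frame bundle of $V$ to $U(nk)$. It covers a smooth map $f:M\to W_{n,k}$, and
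\[
V\cong f^*E,\qquad\text{where } E=U(nk)\times_{U(k)}\CC^k.
\]
The bundle $E^{\oplus n}=U(nk)\times_{U(k)}\CC^{nk}$ is trivialized by $[g,w]\mapsto gw$. So $y=[E]-k$ satisfies $ny=0$ and $f^*y=x$.
\end{proof}

\begin{proposition}\label{vanish}
Every natural transformation $\theta:\Tor K\to T$ is zero.
\end{proposition}
\begin{proof}
Write $x\in\Tor K(M)$ as $f^*y$ by Lemma \ref{universal}, and represent $\theta(y)$ by a class $\alpha\in H^{od}(W_{n,k};\RR)$. By Lemma \ref{acyclic}, all nonzero components of $\alpha$ have degree greater than $2k\ge\dim M$. Hence $f^*\alpha=0$, and $\theta(x)=f^*\theta(y)=0$.
\end{proof}

\section{Uniqueness of the differential K-functor}\label{sec4}
We prove Theorem \ref{main}. Let $s:K\to D$ be the splitting that Proposition \ref{split} provides for the sequence of Lemma \ref{baer}.

\subsection{Construction of $\Phi$}
Let $a'\in\hat K'(M)$, and write $s(\delta'a')=[b',b]$. The representatives of this class are the pairs $(b'+i'\eta,b+i\eta)$. Since $\delta'b'=\delta'a'$, exactly one $\eta$ makes the first entry equal to $a'$. So there is a unique $\Phi(a')\in\hat K(M)$ with
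\begin{equation}\label{phi}
[a',\Phi(a')]=s(\delta'a').
\end{equation}
As $s\circ\delta'$ is additive and natural, this uniqueness makes $\Phi$ additive and natural. The identities $\delta\circ\Phi=\delta'$ and $ch\circ\Phi=ch'$ hold by the definition of $D$. We have $\Phi\circ i'=i$ because $[i'\eta,i\eta]=0=s(\delta'i'\eta)$. Thus $\Phi$ satisfies \eqref{three}. It is an isomorphism by the five lemma, applied to the diagonals $(i',\delta')$ and $(i,\delta)$.

\subsection{Compatibility with $j$}
\begin{proposition}\label{flat}
Every natural transformation $\Phi:\hat K'\to\hat K$ satisfying \eqref{three} also satisfies $\Phi\circ j'=j$.
\end{proposition}
\begin{proof}
Put $\epsilon=\Phi\circ j'-j$. From \eqref{three} and the two character diagrams we get
\[
\delta\circ\epsilon=\beta-\beta=0,\qquad ch\circ\epsilon=ch'\circ j'-ch\circ j=0,\qquad \epsilon\circ r=(\Phi\circ i'-i)\circ\deR=0.
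\]
By \eqref{kernel} and \eqref{bockstein}, $\epsilon=i\circ\theta\circ\beta$ for a natural transformation $\theta:\Tor K\to T$. Proposition \ref{vanish} gives $\theta=0$.
\end{proof}

\subsection{Uniqueness of $\Phi$}
Suppose $\Psi:\hat K'\to\hat K$ also satisfies \eqref{three}. Then $a'\mapsto[a',\Psi(a')]$ is a natural transformation $\hat K'\to D$ that vanishes on $\im i'=\ker\delta'$. It descends to a splitting of $\pi$, which equals $s$ by Proposition \ref{split}. So $\Psi$ satisfies \eqref{phi}, and $\Psi=\Phi$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
Simons and Sullivan also asked their question for the diagram with complex-valued forms and $\CC/\ZZ$ coefficients. The proof above applies to it after replacing $\RR$ by $\CC$.
\end{remark}

\section{Rigidity of $j$ and $\delta$}\label{sec5}
Hu showed in \cite[Section 6]{Hu22} that each of $j$ and $\delta$ is determined by the other three structure maps. The following statement contains both results. Its first step is Hu's argument, with Grassmannians in place of an approximation of $BU$.

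\begin{theorem}
If $(\hat K,i,j,\delta,ch)$ and $(\hat K,i,j',\delta',ch)$ are differential K-functors, then $\delta'=\delta$ and $j'=j$.
\end{theorem}
\begin{proof}
The difference $\delta'-\delta$ vanishes on $\im i$ and is annihilated by $c$. It therefore equals $\rho\circ\delta$ for a natural transformation $\rho:K\to\Tor K$. A Grassmannian has only even cells, so its K-group is free and $\rho[\gamma]=0$. Pull-backs of the classes $[\gamma]$ generate $K(M)$, so $\rho=0$ and $\delta'=\delta$. The identity of $\hat K$ now satisfies \eqref{three}, and Proposition \ref{flat} gives $j'=j$.
\end{proof}

\end{document}
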